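\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{\bf\Large Sharp monochromatic degree conditions for vertex-disjoint properly colored cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Li, Broersma and Zhang conjectured that an edge-colored complete graph $G$ on $n$ vertices with $\Delta^{mon}(G)\le n-3k+1$ has $k$ vertex-disjoint properly colored cycles, and they proved this for $k=2$. We prove the conjecture for every $k$. We then show that the weaker condition $\Delta^{mon}(G)\le n-2k$ suffices when $k$ is large and $n\ge(4+o(1))k$. This degree bound is best possible for each such $n$, and the constant $4$ cannot be lowered. As a consequence, the Bermond--Thomassen conjecture holds in multipartite tournaments for all sufficiently large $k$.
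\end{abstract}

\section{Introduction}
Graphs are finite and simple, and undefined terms follow \cite{BM}. A {\it colored\/} graph is a graph in which each edge $e$ has a color $col(e)$. A cycle is {\it properly colored\/} ({\it PC\/}) if consecutive edges have different colors, and it is {\it short\/} if its length is $3$ or $4$. A PC triangle is also called {\it rainbow}. The {\it maximum monochromatic degree\/} $\Delta^{mon}(G)$ is the largest number of edges of one color at one vertex. ``Disjoint'' always means vertex-disjoint.

By a theorem of Grossman and H\"aggkvist \cite{GH} and Yeo \cite{Yeo}, a colored $K_n$ with $\Delta^{mon}\le n-2$ has a PC cycle. Li, Broersma and Zhang \cite{LBZ} observed that this cycle can be taken short, so that $\Delta^{mon}\le n-4k+2$ forces $k$ disjoint PC cycles. They proposed the following improvement.

\begin{conjecture}[Li, Broersma and Zhang \cite{LBZ}]\label{con:LBZ}
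Every colored $K_n$ with $\Delta^{mon}\le n-3k+1$ has $k$ disjoint short PC cycles.
\end{conjecture}

The main theorem of \cite{LBZ} is the case $k=2$. That paper also settles the case in which some vertex lies on no PC cycle, and it restricts the structure of a minimum counterexample. We are not aware of a proof for any $k\ge3$. Our first result covers all $k$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $G$ be a colored $K_n$ with $\Delta^{mon}(G)\le n-3k+1$. Then $G$ has $k$ disjoint short PC cycles.
\end{theorem}

As noted in \cite{LBZ}, a properly colored $K_{3k-1}$ shows that $n-3k+1$ cannot be replaced by $n-3k+2$. For larger graphs more is true, as we explain in Section~\ref{sec:more}. Section~\ref{sec:lem} contains the lemmas, and Sections~\ref{sec:main}--\ref{sec:cor} contain the proofs of the results. The proof of Theorem~\ref{thm:main} needs only Lemmas~\ref{lem:basic} and~\ref{lem:gallai}.

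\section{Additional results related to Conjecture \ref{con:LBZ}}\label{sec:more}
Li, Broersma and Zhang suggested that their bound might be improved for large $n$. Their best construction in that range has $\Delta^{mon}=n-\frac32k$. We determine the exact threshold when $k$ is large.

\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there is $k_0$ such that the following holds for all $k\ge k_0$ and $n\ge(4+\delta)k$. If $G$ is a colored $K_n$ with $\Delta^{mon}(G)\le n-2k$, then $G$ has $k$ disjoint short PC cycles.
\end{theorem}

The next two examples show that both the bound $n-2k$ and the constant $4$ are optimal.

\begin{example}
Let $n\ge4k$ and let $Z$ be a set of $2k-1$ vertices of $K_n$. Color the edges with exactly one end in $Z$ red, and all other edges blue. Then $\Delta^{mon}=n-2k+1$. A PC cycle has a red edge, hence a vertex in $Z$, and hence a blue edge inside $Z$. So there are no $k$ disjoint PC cycles.
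\end{example}

\begin{example}
Let $k\ge6$ and $n=4k-1$. Split the vertices into five nearly equal sets, arranged cyclically. Use red between consecutive sets, blue between the other pairs of sets, and green inside the sets. Then $\Delta^{mon}\le2\lceil n/5\rceil\le n-2k$. There is no rainbow triangle, so $k$ disjoint PC cycles would need $4k$ vertices.
\end{example}

Bermond and Thomassen \cite{BT} conjectured that every digraph with minimum out-degree $\delta^+\ge2k-1$ has $k$ disjoint directed cycles. This is known for $k\le3$ \cite{Th,LPS}, for tournaments \cite{BBT}, for bipartite tournaments \cite{BLL}, and for $3$-partite and triangle-free multipartite tournaments \cite{LBZ,GLWYZ}. Bang-Jensen, Wang and Wang \cite{BWW} recently proved that $\delta^+\ge2k+O(k^{3/4}\sqrt{\log k})$ suffices in every digraph. Gutin, Li, Wang, Yeo and Zhou \cite{GLWYZ} posed the exact bound for multipartite tournaments as an open problem, even for four parts. Theorem~\ref{thm:sharp} solves their problem for large $k$.

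\begin{cor}\label{cor:BT}
For all sufficiently large $k$, every multipartite tournament with $\delta^+\ge2k-1$ has $k$ disjoint directed cycles.
\end{cor}

The proof of Theorem~\ref{thm:sharp} begins with the same plan as \cite{BWW}: bound the order of a counterexample, bound its fractional packing number, and delete cycles at random. The elimination of vertices of weight $0$ or at least $\frac12$ from a fractional cover also appears there. The digraph bound of \cite{BWW} does not apply to general colorings, and an exact result needs a stability statement. Lemma~\ref{lem:frac} provides the bound together with stability, and Section~\ref{sec:sharp} treats the nearly extremal colorings.

We have not been able to decide whether $\Delta^{mon}\le n-2k$ suffices for all $k$ and all $n\ge4k$. In particular, we do not prove Corollary~\ref{cor:BT} for small $k$.

\section{Terminology and Lemmas}\label{sec:lem}
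Throughout, $G$ is a colored $K_n$ with vertex set $V$. Put
$$d(G)=n-1-\Delta^{mon}(G).$$
For each vertex $u$ and color $c$, at least $d(G)$ edges at $u$ are not colored $c$. Deleting a vertex lowers $d(G)$ by at most one. The degree conditions in Theorems~\ref{thm:main} and~\ref{thm:sharp} read $d(G)\ge3k-2$ and $d(G)\ge2k-1$.

Let $\nu(G)$ be the maximum number of disjoint short PC cycles. A set $U\subseteq V$ is {\it acyclic\/} if $G[U]$ has no PC cycle. A vertex $u\in U$ is {\it monochromatic in $U$} if all its edges in $G[U]$ have one color. Any two such vertices have the same color, since they share an edge.

\begin{lemma}[\cite{GH,Yeo,LBZ}]\label{lem:basic}
The vertex set of any PC cycle of $G$ contains a short PC cycle. Every nonempty acyclic set has a monochromatic vertex.
\end{lemma}

\begin{lemma}[Gallai \cite{Ga}; Gy\'arf\'as and Simonyi \cite{GS}]\label{lem:gallai}
Suppose that $n\ge2$ and $G$ has no rainbow triangle. Then $V$ has a partition into at least two parts such that any two parts are joined in a single color, and at most two colors occur between parts. Moreover, $\Delta^{mon}(G)\ge2n/5$.
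\end{lemma}

The next lemma describes how a vertex can be added to an acyclic set.

\begin{lemma}\label{lem:add}
Let $U\cup\{z\}$ be acyclic, where $z\notin U$ and $|U|\ge2$. Let $A$ be the set of monochromatic vertices of $U$, and let $\alpha$ be their color. Suppose that $v\in A$ and $col(zv)\ne\alpha$. If $u\in U$ and $col(zu)\neq col(zv)$, then $u\in A$ and $col(zu)=\alpha$.
\end{lemma}
\begin{proof}
The triangle $vzu$ is not rainbow, so $col(zu)=\alpha$. If some edge $uu'$ of $G[U]$ were not colored $\alpha$, then $vzuu'v$ would be a PC cycle.
\end{proof}

The following lemma lets us assume that $n$ is polynomial in $k$.

\begin{lemma}\label{lem:order}
If $d(G)\ge2k-1$, $\nu(G)<k$ and $n>24k^2$, then $d(G-x)\ge2k-1$ for some vertex $x$.
\end{lemma}
\begin{proof}
Call $u$ {\it tight\/} if, for some color $c_u$, the set $N_u=\{x\ne u:col(ux)\ne c_u\}$ has size $2k-1$. This color is unique because $n>4k$. If the lemma fails, then every vertex lies in some $N_u$.

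Take a maximal family of disjoint pairs $\{u_i,x_i\}$ with $u_i$ tight and $x_i\in N_{u_i}$, and let $W$ be their union. Every vertex lies in $W$ or in $N_u$ for a tight $u\in W$. So $n\le2k|W|$, and there are at least $6k$ pairs. Each $N_{u_i}$ meets at most $2k-2$ other pairs. Hence any $4k$ pairs include two with $N_{u_i}\cap\{u_j,x_j\}=N_{u_j}\cap\{u_i,x_i\}=\emptyset$. Then $c_{u_i}=c_{u_j}$, and $u_ix_iu_jx_ju_i$ is a PC cycle. Repeating this $k$ times gives $\nu(G)\ge k$, a contradiction.
\end{proof}

The exact value of the degree bound in Theorem~\ref{thm:sharp} enters through the next lemma.

\begin{lemma}\label{lem:gain}
Let $r\ge0$ be an integer, and let $Z\subseteq V$ satisfy $|Z|\ge1300r$, $|V\setminus Z|\ge8r$ and $d(G)\ge|Z|+r-1$. Then $G$ has $r$ disjoint short PC cycles, each with at most one vertex in $Z$.
\end{lemma}
\begin{proof}
Take a counterexample with $r$ minimum, so that $r\ge1$. For each $x\notin Z$, the graph $G-x$ has $r-1$ cycles of the required kind. Let $W_x$ be their vertex set, and put $U_x=V\setminus(Z\cup W_x)$. Then $x\in U_x$, $|W_x|\le4r-4$, and $U_x\cup\{z\}$ is acyclic for each $z\in Z\setminus W_x$.

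Let $A_x$ be the set of monochromatic vertices of $U_x$, with color $\alpha_x$. By the degree condition, a vertex of $A_x$ has at most $3r$ edges of color $\alpha_x$ to $Z$. Choose $v\in A_x$, taking $v=x$ if $x\in A_x$. Let $Z_x=\{z\in Z\setminus W_x:col(zv)\ne\alpha_x\}$, so that $|Z\setminus Z_x|\le4r$. Lemma~\ref{lem:add} shows that $col(zx)=col(zv)$ for $z\in Z_x$, and that
\begin{equation}\label{eq:disagree}
z\in Z_x,\ u\in U_x,\ col(zu)\ne col(zx)\quad\Longrightarrow\quad u\in A_x,\ col(zu)=col(ux)=\alpha_x.
\end{equation}
Say that $u$ and $x$ {\it disagree\/} at $z$ if $col(zu)\ne col(zx)$. By \eqref{eq:disagree}, each $u\in U_x$ disagrees with $x$ at no more than $7r$ vertices of $Z$. Any two sets $U_x,U_y$ intersect. So any two vertices outside $Z$ disagree at no more than $14r$ vertices of $Z$.

Fix $x\notin Z$. By the degree condition, for each $z\in Z_x$ we can select $r$ vertices outside $Z$ that disagree with $x$ at $z$. This defines a bipartite graph with $r|Z_x|$ edges and maximum degree at most $14r$. It has a matching of size at least $|Z_x|/14>92r$. More than $88r$ edges $z_iu_i$ of this matching have $u_i\in U_x$. For these, \eqref{eq:disagree} gives $u_i\in A_x$ and $col(z_iu_i)=\alpha_x$. Each such $u_i$ therefore has at least $r$ edges to $W_x\setminus Z$ that are not colored $\alpha_x$.

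It follows that some $y\in W_x\setminus Z$ has $col(u_iy)\ne\alpha_x$ for more than $22r$ indices $i$. Since $22r=4r+4r+14r$, one of these indices satisfies $z_i\in Z_y$, $u_i\in U_y$ and $col(z_iy)=col(z_ix)\neq\alpha_x$. Now \eqref{eq:disagree}, applied to $y$, gives $col(u_iy)=col(z_iu_i)=\alpha_x$, a contradiction.
\end{proof}

We turn to fractional packings, which we first study in an auxiliary structure.

\begin{definition}
A {\it frame\/} $D$ is a multipartite tournament with a distinguished, possibly empty, part $Y$, together with an undirected graph $H$ on $Y$. Put $X=V(D)\setminus Y$. Let $N(z)$ consist of the out-neighbors and the $H$-neighbors of $z$, and let $d(D)$ be the minimum of $|X|$ and all the numbers $|N(z)|$. A {\it block\/} is the vertex set of a short directed cycle, or a set $\{x,y,y'\}$ with $x\to y$ and $yy'\in E(H)$. A {\it cover\/} is a nonnegative vertex weighting in which every block has weight at least $1$.
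\end{definition}

\begin{lemma}\label{lem:frame}
There is an absolute constant $\gamma\in(0,1)$ with the following property. If $\psi(t)=t-\gamma\min\{t,\frac12-t\}$, then every cover $w$ of every frame $D$ satisfies $\sum_z\psi(w(z))\ge d(D)/2$.
\end{lemma}
\begin{proof}
Let $\gamma$ be small; all constants in $O(\cdot)$ below are absolute. The function $\psi$ is convex with slopes $1-\gamma$ and $1+\gamma$, and $\psi(0)=0$, $\psi(\frac12)=\frac12$. Take a counterexample $D$ of minimum order, and a cover $w$ minimizing $\sum_z\psi(w(z))$. Write $d=d(D)>0$, and let $P(z)$ be the part containing $z$. All weights are less than $\frac12$, since deleting a vertex of weight at least $\frac12$ would give a smaller counterexample.

\step{Step 1: all weights are positive.}
Suppose that $w(u)=0$. Then $u$ lies in no block of size $3$. Let $X'$ and $O$ be the sets of out-neighbors and in-neighbors of $u$, and let $P=P(u)\setminus\{u\}$. Define a frame $D'$ on $V(D)\setminus\{u\}$ with distinguished part $Y'=P\cup O$. Keep the parts inside $X'$ and the arcs inside $X'\cup P$, and direct all edges from $O$ to $X'$. In the undirected graph of $D'$, join each $y\in P$ to all of $N(y)\cap Y'$.

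A directed cycle of $D'$ avoids $O$, so it is a cycle of $D$. Any other block of $D'$ has the form $\{x,y,y'\}$ with $x\to y$, $y\in P$ and $y'\in N(y)$. Either it is a block of $D$, or $uxyy'u$ is a directed cycle of $D$. So $w$ is a cover of $D'$.

We check that $d(D')\ge d$. If $u$ has no $H$-neighbor, then $X'=N(u)$. Otherwise $u$ has no in-neighbor, and $X'=X$. In both cases $|X'|\ge d$. A vertex $x\in X'$ has no $H$-neighbor and no arc to $O$, so it keeps $N(x)$. A vertex $y\in P$ keeps $N(y)$ unless $yu\in E(H)$, in which case $y$ has no in-neighbor and dominates $X'$. The vertices of $O$ also dominate $X'$. Thus $D'$ is a smaller counterexample, a contradiction.

\step{Step 2: a count over pairs of blocks.}
Since $w>0$ is optimal, linear programming duality gives numbers $t(B)\ge0$, supported on blocks of weight exactly $1$, with
$$1-\gamma\le\sum_{B\ni z}t(B)\le1+\gamma\quad\text{for every }z.$$
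Put $T=\sum_Bt(B)$. Then $T=\sum_Bt(B)w(B)\le(1+\gamma)\sum_zw(z)$, so $d\ge(2-O(\gamma))T$. Choose blocks $B,B'$ independently with distribution $t/T$.

For an ordered pair $(z,z')$ of possibly equal vertices, let $\kappa(z,z')$ be $1$ if $z\in X$ or $z'\in X$, be $2$ if $zz'\in E(H)$, and be $0$ otherwise. Counting arcs and edges gives
$$\Lambda:=2\sum_z(|N(z)|-d)+\sum_{x\in X}|P(x)|=\sum_{z,z'}\kappa(z,z')-2d|V(D)|.$$
Let $h$ be the number of pairs in $B\times B'$ that are adjacent in $H$. Each vertex lies in $B$ with probability $(1+O(\gamma))/T$. Therefore
\begin{equation}\label{eq:g}
\Lambda/T^2\le\E g+O(\gamma),\quad\text{where}\quad g=|B||B'|-|B\cap Y||B'\cap Y|+2h-2|B|-2|B'|.
\end{equation}

Say that a block has {\it type\/} $ij$ if it has $i$ vertices in $X$ and $j$ in $Y$, and let $p_{ij}$ be the probability that $B$ has this type. A block of type $31$ contains a directed triangle, so its weight exceeds $1$. The possible types are thus $40$, $22$, $30$, $21$ and $12$.

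Suppose that $B$ has type $22$, with cycle $x_1y_1x_2y_2x_1$, and that $B'\cap Y=\{y_1',y_2'\}$. Then $y_1y_1'$ and $y_2y_2'$ cannot both be edges of $H$, because the blocks $\{x_1,y_1,y_1'\}$ and $\{x_2,y_2,y_2'\}$ would have total weight less than $2$. The same holds with $y_1',y_2'$ exchanged, so $h\le2$. Using the trivial bound on $h$ for the other pairs of types, we get the following upper bounds on $g$.
$$\begin{array}{c|rrrrr}
&40&22&30&21&12\\\hline
40&0&0&-2&-2&-2\\
22&0&0&-2&0&-2\\
30&-2&-2&-3&-3&-3\\
21&-2&0&-3&-2&-1\\
12&-2&-2&-3&-1&1
\end{array}$$

Call a block of type $22$ {\it heavy\/} if both its vertices in $X$ have weight greater than $\frac14$, and let $q$ be the probability that $B$ is heavy. If $B$ and $B'$ are heavy, then $h\le1$, and so $g\le-2$. Otherwise, by symmetry, we may assume that $y_1y_1',y_1y_2'\in E(H)$, where $B'$ has cycle $x_1'y_1'x_2'y_2'x_1'$. Comparing the block $\{x_1,y_1,y_1'\}$ with $B$ gives $w(y_1')\ge w(x_2)>\frac14$. Comparing $\{x_2',y_2',y_1\}$ with $B'$ then gives $w(y_1)\ge w(x_1')+w(y_1')>\frac12$, which is impossible.

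Since $|X|\ge d$, we have $\E|B\cap X|\ge2-O(\gamma)$, that is, $p_{12}\le2p_{40}+p_{30}+O(\gamma)$. Hence $p_{12}^2-4p_{12}p_{40}-6p_{12}p_{30}\le-p_{12}^2+O(\gamma)$, and \eqref{eq:g} yields
\begin{equation}\label{eq:upper}
\Lambda/T^2+p_{12}^2+2p_{21}^2+3p_{30}^2+2q^2\le O(\gamma).
\end{equation}

\step{Step 3: a lower bound on $\Lambda$.}
Let $F=\{x\in X:w(x)\le\frac14\}$. For $u\in F$, put $a(u)=|N(u)\cap F|$. If $a(u)>0$, choose $u'\in N(u)\cap F$ that dominates at most half of this set. No directed triangle contains both $u$ and $u'$, as its weight would be less than $1$. So $N(u')\subseteq N(u)\cup P(u)$, and
$$d\le|N(u)|-a(u)/2+|P(u)|.$$
This inequality also holds when $a(u)=0$. Consequently $|F|^2\le\sum_{u\in F}(2a(u)+|P(u)|)\le5\Lambda$.

Put $s=1-p_{12}-p_{21}-p_{30}-q$. The block $B$ meets $F$ whenever it has size $4$ and is not heavy, so $|F|\ge sT/(1+\gamma)$. By \eqref{eq:upper}, each of $s,p_{12},p_{21},p_{30},q$ is $O(\sqrt\gamma)$. Their sum is $1$, a contradiction for small $\gamma$.
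\end{proof}

A {\it fractional packing\/} of $G$ gives nonnegative weights to the short PC cycles, with total weight at most $1$ at each vertex. Let $\nu^*(G)$ be the largest total weight of such a packing. By duality, $\nu^*(G)$ is also the least total weight of a {\it cover\/} of $G$, that is, a nonnegative vertex weighting in which every short PC cycle has weight at least $1$. Write $\|t\|$ for the distance from $t$ to $\{0,\frac12\}$.

\begin{lemma}\label{lem:frac}
If $\nu^*(G)<(n-1)/4$, then every minimum cover $w$ of $G$ satisfies
$$\nu^*(G)\ge\frac{d(G)}2+\gamma\sum_{x\in V}\|w(x)\|.$$
\end{lemma}
\begin{proof}
By complementary slackness, at most $4\nu^*(G)$ vertices have positive weight. So there are two vertices $v,v'$ of weight $0$. Put $\alpha=col(vv')$, $Z=\{x:w(x)\ge\frac12\}$ and $G'=G-Z$. Every short PC cycle of $G'$ has at least three vertices outside $\{v,v'\}$.

If $col(vx)\ne col(v'x)$ in $G'$, then one of these colors is $\alpha$. We cannot have both $col(vx)\ne\alpha=col(v'x)$ and $col(v'y)\ne\alpha=col(vy)$, since $vxv'yv$ would be PC. By symmetry, we may therefore assume that $col(v'x)=col(vx)$ whenever $col(vx)\ne\alpha$.

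Partition $G'-v$ according to $f(x)=col(vx)$, and let $Y$ be the part with $f=\alpha$. An edge $xy$ between parts has color $f(x)$ or $f(y)$. Direct it towards the end whose $f$-value is its color. An edge $xy$ inside a part other than $Y$ has color $f(x)$, since otherwise $vxyv'v$ is PC. Let $H$ consist of the edges inside $Y$ that are not colored $\alpha$.

In the resulting frame $D$, the set $N(x)$ consists of all vertices of $G'$ joined to $x$ in a color other than $f(x)$. Also $|X|\ge d(G')$. So $d(D)\ge d(G)-|Z|$. Directed cycles of $D$ are PC, and any other block $\{x,y,y'\}$ gives the PC cycle $vxyy'v$. Hence $w$ is a cover of $D$. Finally, $w(x)=\psi(w(x))+\gamma\|w(x)\|$ outside $Z$, and $w(x)=\frac12+\|w(x)\|$ on $Z$. Summing and applying Lemma~\ref{lem:frame} completes the proof.
\end{proof}

The last lemma passes from fractional to integral packings by a random selection in the style of R\"odl's nibble \cite{Ro}.

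\begin{lemma}\label{lem:round}
Let $0<\xi\le1$ and let $k$ be large in terms of $\xi$. If $d(G)\ge2k-1$, $4(1+\xi)k\le n\le24k^2$ and $\nu^*(G)\ge(1+\xi)k$, then $\nu(G)\ge k$.
\end{lemma}
\begin{proof}
Let $m(k)$ be the minimum of $\nu$ over colored complete graphs with at least $4k$ vertices and $d\ge2k-1$. Fix $0<\eta<\frac1{10}$ and put $k'=\lfloor(1-\eta-\eta^2)k\rfloor$. We first show the following for large $k$. If $G_0$ has order $n_0$ with $4k\le n_0\le24k^2$, $d(G_0)\ge2k-1$, and $k/2\le K\le\min\{\nu^*(G_0),n_0/4\}$, then
\begin{equation}\label{eq:bite}
\nu(G_0)\ge\lfloor(\eta-5\eta^2)K\rfloor+m(k').
\end{equation}

Take a fractional packing $t$ of total weight $K$, and select each short PC cycle $C$ independently with probability $\eta t(C)$. For each vertex $u$ and each color $c$ at $u$, fix $2k-1$ vertices joined to $u$ in colors other than $c$. The number of these vertices that get covered is at most a sum of independent variables in $[0,4]$ with total mean at most $2\eta k$. There are fewer than $n_0^2$ fixed sets. By Chernoff's bound, with probability $1-o(1)$ each of them has at most $(2\eta+\eta^2)k$ covered vertices, and at least $(\eta-\eta^2)K$ cycles are selected. The expected number of intersecting pairs of selected cycles is at most $2\eta^2K$. So with probability at least $\frac12$ there are at most $4\eta^2K$ such pairs.

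Fix an outcome with all these properties, and keep exactly $\lfloor(\eta-5\eta^2)K\rfloor$ disjoint selected cycles. Deleting them leaves at least $(1-\eta)n_0\ge4k'$ vertices and $d\ge2k'-1$. This proves \eqref{eq:bite}.

Suppose that $\rho=\liminf m(k)/k<1$, and let $k\to\infty$ along a sequence attaining $\rho$. By Lemma~\ref{lem:order}, some $G_0$ attaining $m(k)$ has order at most $24k^2$. By Lemma~\ref{lem:frac}, we may take $K=k-\frac12$ in \eqref{eq:bite}. This gives $\rho\ge\eta-5\eta^2+(1-\eta-\eta^2)\rho$, or $(1+\eta)\rho\ge1-5\eta$, which is false for small $\eta$. Hence $m(k)\ge(1-o(1))k$.

Now apply \eqref{eq:bite} to $G$ with $K=(1+\xi)k$ and $\eta=\xi/12$. We obtain $\nu(G)\ge(1+\eta\xi-11\eta^2-o(1))k\ge k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Take a counterexample $G$ with $k$ minimum. We begin with three reductions from \cite{LBZ}. First, $k\ge3$, since the theorem is known for $k\le2$. Second, $G$ has no rainbow triangle, since deleting one would give a counterexample for $k-1$. Third, $G$ has no monochromatic edge-cut. Indeed, each side of such a cut would contain $k$ disjoint edges avoiding its color, and one edge from each side gives a PC $4$-cycle.

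Fix a partition as in Lemma~\ref{lem:gallai}, with colors red and blue between the parts. Let $M_u$ denote the part containing $u$. The same lemma gives $n-3k+1\ge2n/5$, so $n\ge5k-1$.

As there is no monochromatic cut, we can choose $p_1,p_2,p_3$ in three different parts with $p_1p_2$ red and $p_2p_3$ blue. By minimality, $G-\{p_1,p_2,p_3\}$ has a family $\mathcal C$ of $k-1$ disjoint PC $4$-cycles. We identify these cycles with their vertex sets. The set $R$ of vertices of $G$ outside these cycles is acyclic, contains $p_1,p_2,p_3$, and has size at least $k+3\ge6$. We shall reach a contradiction by finding $C\in\mathcal C$ such that $R\cup C$ contains two disjoint PC cycles.

Let $I$ be the set of monochromatic vertices of $R$. Since $R$ meets several parts, their color is red or blue. By symmetry, assume that it is blue. Then $p_1,p_2\in R\setminus I$. Let $z$ be monochromatic in $R\setminus I$. Its color is red, because $R\setminus I$ meets two parts and $z\notin I$. A part that meets $I$ is joined in blue to the rest of $R$, whereas $R\setminus I$ is connected in red and does not lie in one part. Therefore
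\begin{equation}\label{eq:parts}
\text{no part meets both $I$ and $R\setminus I$.}
\end{equation}

We shall assign a color, red or blue, to certain vertices $u\in R$. Let $o(u)$ be the number of edges from $u$ to $R$ that do not have the assigned color. For $C\in\mathcal C$, let $b_C(u)$ be the number of edges from $u$ to $C$ that do have it. Since $d(G)\ge3k-2$, we have $\sum_Cb_C(u)\le k-2+o(u)$. Averaging over the $k-1$ cycles gives, for any set $Q$ of such vertices,
\begin{equation}\label{eq:avg}
\sum_{u\in Q}o(u)<|Q|\quad\Longrightarrow\quad\sum_{u\in Q}b_C(u)<|Q|\ \text{ for some }C\in\mathcal C.
\end{equation}
We drop the subscript once $C$ is chosen.

Suppose that $u$ is assigned color $c$, and let $\bar c$ be the other one of red and blue. A {\it base\/} for $u$ is an edge $xy$ of $C$ with $x,y\notin M_u$ and $col(ux)=col(uy)=\bar c\ne col(xy)$. Note that a PC $4$-cycle has two disjoint edges avoiding any given color.

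\begin{claim}\label{clm:base}
If $b(u)\le1$ and $C\not\subseteq M_u$, then $u$ has a base. If $b(u)=0$, then $C\setminus M_u$ splits into disjoint bases; in particular, $|C\cap M_u|$ is even.
\end{claim}
\begin{proof}
If $C\cap M_u=\emptyset$, consider two disjoint edges of $C$ avoiding $\bar c$. At least $2-b(u)$ of them are bases. If $C\cap M_u=\{y\}$, write $C=yxx'x''y$ with $col(yx)=\bar c$ and $col(yx'')=c$. Then $col(ux'')=c$, so $b(u)\ge1$. If equality holds, then $xx'$ is a base.

A vertex outside $M_u$ cannot have both its neighbors on $C$ in $M_u$. So, apart from $C\subseteq M_u$, the only remaining case is $C=yy'x'xy$ with $C\cap M_u=\{y,y'\}$. If $x$ and $x'$ were joined to $M_u$ in different colors, they would lie in different parts, yet $xx'$ would be neither red nor blue. So they are joined to $M_u$ in the same color. This color is $\bar c$ when $b(u)\le1$, and then $xx'$ is a base.
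\end{proof}

\begin{claim}\label{clm:unit}
Let $u,x,y,t,t'$ be distinct vertices with $col(ux)=col(uy)=\bar c\ne col(xy)$ and $col(ut)=col(ut')=c\ne col(tt')$. Then these five vertices contain a PC cycle.
\end{claim}
\begin{proof}
The triangle $uxt$ is not rainbow. If $col(xt)=c$, take $uxtt'u$. If $col(xt)=\bar c$, take $uyxtu$.
\end{proof}

\step{Case 1: $|I|\ge2$.}
In this case every assigned color is blue.

Suppose first that $R$ contains disjoint non-blue edges $t_1t_1'$ and $t_2t_2'$. By \eqref{eq:avg}, there are distinct $v_1,v_2\in I$ and $C\in\mathcal C$ with $b(v_1)=0$ and $b(v_2)\le1$. By Claim~\ref{clm:base}, $C$ splits into pairs $P_1,P_2$, each of which is a base for $v_1$ or lies in $M_{v_1}$. Label them so that $v_2$ has no blue edge to $P_2$. As there is no rainbow triangle, $col(v_2x)=col(v_1x)$ for $x\in P_2$. If $P_i$ is a base for $v_1$, then $P_i\cup\{v_i,t_i,t_i'\}$ contains a PC cycle by Claim~\ref{clm:unit}. Otherwise, take $x\in P_i$. The edge $xt_i$ is blue by \eqref{eq:parts}, so $v_ixt_it_i'v_i$ is PC. We obtain two disjoint PC cycles.

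So the non-blue edges of $R$ form a star or a triangle, with vertex set $R\setminus I$. Since $|R|\ge6$, there is a blue clique $\{u_1,u_2,u_3,u_4\}\subseteq R$ with $u_1,u_2\in I$, $u_4\notin I$ and $\sum o(u_i)\le2$. Choose $C$ with $\sum b(u_i)\le3$. If $C$ avoids all the parts $M_{u_i}$, then all but at most three edges between $C$ and the clique are red. These red edges contain a perfect matching. Together with two disjoint non-red edges of $C$ and two edges of the clique, it gives two disjoint PC $4$-cycles.

Hence $C$ meets a part $M=M_{u_i}$. Every vertex of $C\cap M$ is joined in blue to every $u_j\notin M$. Some $u_j$ has $b(u_j)=0$. This vertex lies in $M$, so $|C\cap M|$ is even by Claim~\ref{clm:base}. By \eqref{eq:parts}, $M$ does not contain the whole clique. Since $\sum b(u_i)\le3$, it follows that $|C\cap M|=2$ and that exactly one $u_j$ lies outside $M$. By \eqref{eq:parts} again, this vertex is $u_4$, and $u_1,u_2,u_3\in I$. Relabel these three so that $b(u_1)=0$. Then $C\setminus M$ is a base $xx'$ for $u_1$. Take $y\in C\cap M$ and a non-blue edge $u_4t$ in $R$. The cycles $u_2xx'u_3u_2$ and $u_1yu_4tu_1$ are disjoint and PC.

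\step{Case 2: $I=\{v\}$.}
Assign blue to $v$ and red to $z$, so that $o(v)=0$ and $o(z)=1$. Put $R'=R\setminus\{v,z\}$; then $|R'|\ge4$. Call $x\in C$ {\it active\/} if $vx$ is not blue and $zx$ is not red. The cycle $C$ has at least $4-b(v)-b(z)$ active vertices.

By \eqref{eq:parts}, $v$ is joined in blue to all of $M_z$. So an active vertex $x$ lies outside $M_z$, and $zx$ is blue. Thus $vxztv$ is PC for every $t\in R'$. A short PC cycle uses at most three vertices of the acyclic set $R'$. We may therefore assume that
\begin{equation}\label{eq:active}
R'\cup(C\setminus\{x\})\text{ is acyclic whenever $x\in C$ is active.}
\end{equation}

Let $u$ be monochromatic in $R'$, with color $c$. If all edges of $G[R']$ have one color, we choose $u$ and a second vertex $u'\in R'$ so that both lie in $M_z$ or both lie outside it. Otherwise, we fix an edge $e$ in $R'\setminus\{u\}$ that is not colored $c$.

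\step{Case 2.1: $u\in M_z$.}
Since $R$ meets three parts, $R'\not\subseteq M_z$. So $c$ is red. Choose $C$ with $b(v)+b(z)\le1$. It has at least three active vertices, so $C\not\subseteq M_z$, and $z$ has a base $xy$. Both $x$ and $y$ are joined in blue to $M_z$. Either $uxyu'u$ is PC, or Claim~\ref{clm:unit} applies to $u$, $xy$ and $e$. Some active vertex lies outside $\{x,y\}$, contrary to \eqref{eq:active}.

\medskip
From now on $u\notin M_z$. Then each vertex of $C\cap M_u$ contributes $2$ to $b(v)+b(z)$. The same holds for $M_{u'}$ when $u'$ is defined.

\step{Case 2.2: $c$ is neither red nor blue.}
Here $R'\subseteq M_u$. Choose $C$ with $b(v)+b(z)\le1$. Then $C$ avoids $M_u$ and has three active vertices, which form a PC path. Suppose that all three are joined to $M_u$ in the same color. One edge of the path avoids that color, and it forms a PC $4$-cycle with an edge of color $c$ in $R'$. This contradicts \eqref{eq:active}.

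So there are active vertices $x$ and $y$ joined to $M_u$ in blue and in red, respectively. Take two disjoint edges in $R'$, one of color $c$. They can be labeled $tt'$ and $ss'$ so that $tt'$ is not blue and $ss'$ is not red. Then $vxtt'v$ and $zyss'z$ are disjoint PC cycles.

\step{Case 2.3: $c$ is red or blue, and all edges of $G[R']$ have color $c$.}
Assign $c$ to $u$ and $u'$, so that $o(u)=o(u')=1$. Choose $C$ with $b(v)+b(z)+b(u)+b(u')\le3$. At most one vertex of $C$ lies in $M_u\cup M_{u'}$. Suppose that there is one, say $y\in M_u$. Then $b(u)\ge1$ by Claim~\ref{clm:base}. Also $b(u')\ge1$, either by that claim or because $u'\notin M_u$ and $col(u'y)=c$. The sum would then be at least $4$. So $C$ avoids $M_u\cup M_{u'}$.

Take two disjoint edges of $C$ avoiding $\bar c$. Such an edge forms a PC $4$-cycle with $uu'$ if at most one of the four edges between them has color $c$. If $b(u)+b(u')\le1$, then both edges qualify, and $C$ has an active vertex. Otherwise at least one edge qualifies, and $C$ has three active vertices. Both alternatives contradict \eqref{eq:active}.

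\step{Case 2.4: $c$ is red or blue, and $e$ is defined.}
Assign $c$ to $u$, so that $o(u)=1$. Choose $C$ with $b(v)+b(z)+b(u)\le2$. As before, Claim~\ref{clm:base} shows that $C$ avoids $M_u$. By Claim~\ref{clm:unit} and \eqref{eq:active}, every base for $u$ contains all active vertices of $C$. If $b(u)=0$, there are two disjoint bases and an active vertex. If $b(u)=1$, there are a base and three active vertices. Neither is possible. Hence $b(u)=2$ and $b(v)=b(z)=0$. All vertices of $C$ are active, so $u$ has no base.

Write $\{v,z\}=\{s,s'\}$, where $s$ is assigned $c$. We have $C\not\subseteq M_s$, since otherwise $b(u)=4$. So $s$ has a base $xy$. This edge is not a base for $u$, so $u$ has an edge of color $\bar c$ to some $x'\in C\setminus\{x,y\}$. Take $t\in R'$ different from $u$ and from the ends of $e$. Then $ux's'tu$ is PC. It is disjoint from the PC cycle given by Claim~\ref{clm:unit} for $s$, $xy$ and $e$. This contradiction proves Theorem~\ref{thm:main}.\qed

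\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
We may assume that $\delta\le1$. Choose $\eps$ small in terms of $\delta$, then $\xi$ small in terms of $\eps$ and $\gamma$, and finally $k$ large. Suppose that $d(G)\ge2k-1$ and $n\ge(4+\delta)k$, but $\nu(G)<k$. By Lemma~\ref{lem:order}, we may assume that $n\le24k^2$. We shall find a set of $2k-r$ vertices that can be paired up, with each pair extending to a PC cycle. Lemma~\ref{lem:gain} will make up for the $r$ missing vertices.

\step{Step 1: the structure of $G$.}
Lemma~\ref{lem:round} gives $\nu^*(G)<(1+\xi)k<(n-1)/4$. By Lemma~\ref{lem:frac}, a minimum cover $w$ satisfies $\sigma:=\sum_x\|w(x)\|\le2\xi k/\gamma$. Put
$$U=\{x:w(x)<\tfrac18\},\qquad Z^*=\{x:|w(x)-\tfrac12|<\tfrac18\}.$$
At most $8\sigma$ vertices lie in neither set, and $|Z^*|\le2\nu^*(G)+2\sigma$. Hence
\begin{equation}\label{eq:size}
|V\setminus U|\le2k-1+\eps k,\qquad|V\setminus(U\cup Z^*)|\le\eps k.
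\end{equation}
Since $w$ is a cover, $U$ is acyclic, and so is $U\cup\{z\}$ for every $z\in Z^*$.

Let $A$ be the set of monochromatic vertices of $U$, with color $\alpha$, and fix $v\in A$. By \eqref{eq:size}, we can choose a set $Z\subseteq Z^*$ of $\lceil2k-1-\eps k\rceil$ vertices $z$ with $f(z):=col(vz)\ne\alpha$. By Lemma~\ref{lem:add}, each $z\in Z$ is joined in color $\alpha$ to a set $A_z\subseteq A$, and in color $f(z)$ to all of $U\setminus A_z$. The degree condition and \eqref{eq:size} show that
\begin{equation}\label{eq:mult}
\text{each vertex of $A$ lies in at most $\eps k$ of the sets $A_z$.}
\end{equation}
For a color $\beta$, let $Z_\beta=\{z\in Z:f(z)=\beta\}$. For $z\in Z$, define
$$L_1(z)=\{z'\in Z\setminus\{z\}:col(zz')=f(z)\},\qquad L_2(z)=\{z'\in Z:|A_z\cap A_{z'}|>|A_z|/2\}.$$
Counting the edges at $z$ that are not colored $f(z)$ gives $|L_1(z)|\le|A_z|+\eps k$. By \eqref{eq:mult}, $|L_2(z)|\le2\eps k$. Call $z$ {\it rich\/} if $|A_z|\ge4\eps k$. By \eqref{eq:mult}, at most $|A|/4$ vertices are rich. Put $L(z)=L_2(z)$ if $z$ is rich, and $L(z)=L_1(z)$ otherwise. Then $|L(z)|\le5\eps k$ for all $z$.

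\step{Step 2: the first $r$ cycles.}
At most $20\eps k$ vertices of $Z$ lie in more than $k/2$ of the sets $L(z)$. By \eqref{eq:mult}, at most $\sqrt\eps k$ vertices $z$ have $|A_z|>\sqrt\eps|A|$. Let $Z'$ be the set of vertices of $Z$ of neither kind. Then $|Z'|=2k-r$, where $1\le r\le2\sqrt\eps k$.

Since $d(G)\ge|Z'|+r-1$, Lemma~\ref{lem:gain} gives $r$ disjoint short PC cycles, each with at most one vertex in $Z'$. Let $W$ be their vertex set, so that $|W|\le8\sqrt\eps k$. Choose $Z''\subseteq Z'\setminus W$ of size $2(k-r)$. It remains to find $k-r$ disjoint short PC cycles in $Z''\cup(U\setminus W)$.

\step{Step 3: pairing the vertices of $Z''$.}
By \eqref{eq:mult}, at most $|W|$ rich vertices $z$ have $|A_z\cap W|>|A_z|/4$. Each of them has $|A_z|<4|W|$. We no longer call these vertices rich, and we reset $L(z)=L_1(z)$ for them.

Say that $z,z'\in Z''$ {\it conflict\/} if $z'\in L(z)$, or $z\in L(z')$, or both lie in a class $Z_\beta$ of size less than $k/4$. Each vertex has at most $3k/4+O(\sqrt\eps k)$ conflicts. By Dirac's theorem, $Z''$ splits into $k-r$ pairs without conflicts.

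If $z$ is rich and has partner $z'$, then $|A_z\setminus(A_{z'}\cup W)|\ge|A_z|/4\ge\eps k$. By \eqref{eq:mult} and Hall's theorem, these sets have distinct representatives $a_z$.

Consider a pair with $col(zz')\in\{f(z),f(z')\}$, say $col(zz')=f(z')$. Then $z\in L_1(z')$, so $z'$ is rich. If $f(z)\ne f(z')$, then $zz'a_{z'}z$ is a rainbow triangle. If $f(z)=f(z')$, then $z$ is rich too, and $za_zz'a_{z'}z$ is PC. Fix these cycles. They use at most $|A|/4$ vertices of $U$.

\step{Step 4: the remaining pairs.}
Each remaining pair has $col(zz')\notin\{f(z),f(z')\}$. If $f(z)\ne f(z')$, any vertex of $U\setminus(A_z\cup A_{z'})$ completes it to a rainbow triangle. If $f(z)=f(z')=\beta$, we call it a {\it $\beta$-pair}. It is completed to a PC $4$-cycle by any edge $yy'$ in $U$ with $col(yy')\ne\beta$, $y\notin A_z$ and $y'\notin A_{z'}$.

Complete as many of these pairs as possible, keeping all cycles disjoint from each other and from those already fixed. Since $\nu(G)<k$, some pair $zz'$ is left. Let $U^*$ be the set of unused vertices of $U\setminus(W\cup A_z\cup A_{z'})$. As $|U|\ge(2+\delta-\eps)k$,
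$$|U^*|\ge(1-2\sqrt\eps)|U|-|W|-2k\ge4.$$
By maximality, $zz'$ is a $\beta$-pair for some $\beta$, and all edges in $U^*$ have color $\beta$. Since $\beta\ne\alpha$, the set $U^*$ avoids $A$. Since $z$ and $z'$ do not conflict, $|Z_\beta|\ge k/4$.

For $u\in U^*$, let $J(u)$ be the set of vertices of $U$ joined to $u$ in a color other than $\beta$. These sets are nested, since $y\in J(u)\setminus J(u')$ and $y'\in J(u')\setminus J(u)$ would give the PC cycle $uyu'y'u$ in $U$. Let $J$ be the smallest of them. Then $A\subseteq J$. Every vertex of $U^*$ is joined to $Z_\beta$ in color $\beta$, so the degree condition and \eqref{eq:size} give $|J|\ge|Z_\beta|-\eps k$.

Any vertex $y\in J\setminus(W\cup A_z)$, together with any vertex of $U^*$, would complete $zz'$. So $y$ is used, and it cannot be freed by spending at most two vertices of $U^*$. A pair of Step~4 that is not a $\beta$-pair can be completed within $U^*$, so it uses no such $y$. A $\beta$-pair uses at most one such $y$, since if it used two, one of them could be replaced by a vertex of $U^*$. Therefore
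$$|J|\le|W|+|A_z|+\frac{|A|}4+\frac{|Z_\beta|}2.$$
Using $|A_z|\le\sqrt\eps|A|$ and $|A|\le|J|$, we obtain
$$\Big(\frac34-\sqrt\eps\Big)\big(|Z_\beta|-\eps k\big)\le\frac{|Z_\beta|}2+8\sqrt\eps k.$$
For small $\eps$ this contradicts $|Z_\beta|\ge k/4$, and Theorem~\ref{thm:sharp} follows.\qed

\section{Proof of Corollary \ref{cor:BT}}\label{sec:cor}
We use the coloring that \cite{LBZ} associates with a multipartite tournament. First add at least one new vertex, and continue until the order $n$ is at least $5k$. Each new vertex forms its own part and dominates all earlier vertices. This creates no directed cycle and preserves $\delta^+\ge2k-1$. Every part now has size at most $n-2k$, because an old part misses $2k-1$ old vertices and a new one.

Give each part its own color. Color the edges inside a part with its color, and color each arc with the color of the part containing its head. At any vertex, the color of its own part misses at least $2k-1$ edges, and every other color leads into a single part. So $\Delta^{mon}\le n-2k$, and Theorem~\ref{thm:sharp} with $\delta=1$ gives $k$ disjoint PC cycles.

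On a PC cycle, every edge has the color of at least one of its ends, and every vertex shares its color with at most one of its two edges. By counting, both statements hold with ``exactly one''. So every edge of the cycle is an arc, and every vertex of the cycle is the head of exactly one of these arcs. The $k$ cycles are therefore directed cycles of the original multipartite tournament.\qed

\end{document}
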